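# A short proof of the de Catelan–Méliot theorem on sampled metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Catelan and Méliot proved that polynomial observables of an $n$-point sample of a metric measure space generically have Gaussian fluctuations of order $n^{-1/2}$. They also proved that a covariance condition characterises the compact homogeneous spaces, where the order drops to $n^{-1}$. We give short elementary proofs. The characterisation follows from one averaging kernel and a compactness argument, without Gromov's reconstruction argument. The same kernel proves their conjecture that vanishing limiting variances already force homogeneity. The limit theorems follow from the binomial formula, which also identifies the limit law.

## 1. Results

### Setting

As in [CM], let $(M,d)$ be a complete separable metric space with a Borel probability measure $\mu$ of full support. Let $X_1,X_2,\dots$ and $X_1',X_2',\dots$ be independent with law $\mu$, and put $\mu_n=\frac1n\sum_{i\le n}\delta_{X_i}$.

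A *kernel* of order $p$ is a function
$$h(x_1,\dots,x_p)=\varphi\big((d(x_i,x_j))_{i<j}\big)$$
with $\varphi$ bounded and continuous. The values of the corresponding polynomial observable on the space and on the sample are
$$\theta=\int h\,d\mu^{\otimes p},\qquad V_n=\int h\,d\mu_n^{\otimes p}.$$
Let $h_i(x)$ be the integral of $h$ over all variables except the $i$-th, which is set to $x$. Put
$$I_h=h_1+\dots+h_p,\qquad \sigma^2=\sigma^2(h)=p^{-2}\operatorname{Var}I_h(X_1).$$

Evaluate $h$ on two samples that are independent, except that the $k$-th point of the first is the $l$-th point of the second. Conditioning on that point shows that the two values have covariance $\operatorname{Cov}(h_k(X_1),h_l(X_1))$. So $\sigma^2$ is the average of these $p^2$ covariances, which is its definition in [CM].

### Statements

**Theorem A.** *The following are equivalent.*

- **(0)** *$\sigma^2(h)=0$ for every kernel $h$.*
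- **(1)** *$\operatorname{Cov}\big(h(X_1,X_2,\dots,X_p),\,h(X_1,X_2',\dots,X_p')\big)=0$ for every kernel $h$.*
- **(2)** *The law $\nu^x$ of the distance matrix of $(x,X_1,X_2,\dots)$ does not depend on $x\in M$.*
- **(3)** *The measure-preserving isometries act transitively on $M$.*
- **(4)** *The space is compact homogeneous: $M=G/K$ for a compact group $G$ and a closed subgroup $K$, the metric is $G$-invariant, and $\mu$ is the image of Haar measure.*

Now fix a kernel $h$ of order $p\ge2$ (kernels of order 1 are constants). Let $s$ be the average of $h$ over all permutations of its variables, and put
$$w(x,y)=\binom p2\big(\mathbb E\,s(x,y,X_3,\dots,X_p)-\theta\big),\qquad b=\mathbb E\,w(X_1,X_1).$$
Let $\lambda_j$ be the nonzero eigenvalues, with multiplicity, of the integral operator defined by $w$ on $L^2(\mu)$. Put $\tau^2=2\sum_j\lambda_j^2$. We write $\kappa_r$ for the $r$-th cumulant and $[r]=\{1,\dots,r\}$.

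Given a set partition $\pi$ of the array $[r]\times[p]$, assign independent points of law $\mu$ to its blocks and evaluate $h$ on each of the $r$ rows. Let $\kappa(\pi)$ be the joint cumulant of these $r$ values. Following [CM], call $\pi$ *homogeneously vanishing* if some row contains at least $p-1$ singleton blocks.

**Theorem B.**

**(a)** *$\sqrt n\,(V_n-\theta)\to\mathcal N(0,p^2\sigma^2)$ in law and with all moments.*

**(b)** *If $\sigma^2=0$, in particular if $M$ is compact homogeneous, then in law and with all moments*
$$n(V_n-\theta)\longrightarrow W=b+\sum_j\lambda_j(Z_j^2-1),$$
*where the $Z_j$ are independent standard Gaussians. The law of $W$ is determined by its moments, and*
$$\kappa_r(W)=2^{r-1}(r-1)!\sum_j\lambda_j^r\qquad(r\ge2).$$
*If $\tau>0$, then $W$ has a density and is not Gaussian.*

**(c)** *$\operatorname{Var}V_n$ is a polynomial in $1/n$. It equals $p^2\sigma^2n^{-1}+O(n^{-2})$, and it equals $\tau^2n^{-2}+O(n^{-3})$ if $\sigma=0$. If $M$ is compact homogeneous and $r\ge2$, then $\kappa_r(W)=\sum_\pi\kappa(\pi)$. The sum runs over the partitions with $(p-1)r$ blocks that are not homogeneously vanishing.*

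Thus $\tau$ is the constant $\sigma_{\rm hom}$ of [CM]. In the homogeneous case with $\tau>0$,
$$\frac{V_n-\theta}{\sqrt{\operatorname{Var}V_n}}\to\frac W\tau,\qquad \frac{V_n-\mathbb EV_n}{\sqrt{\operatorname{Var}V_n}}\to\frac{W-b}\tau,$$
and both limits have $r$-th cumulant $\tau^{-r}\sum_\pi\kappa(\pi)$ for $r\ge2$.

This corrects two slips in the arXiv text of [CM, Theorem 5.7]. The exponent $r$ is printed there as $r/2$. The two centrings are also treated as equivalent, although $b\ne0$ in the authors' own example (see Section 3).

### Previous work and what is new

The main result of de Catelan and Méliot consists of three statements. We use the numbering of their arXiv version.

- **Theorem 5.1** is the equivalence of (1)–(4). Its proof uses a Dynkin-class argument, an adaptation of Gromov's reconstruction theorem through equidistributed sequences, and a lifting of invariant functionals from $G/K$ to $G$.
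- **Theorem 5.7** gives convergence in the homogeneous case to a moment-determinate law, with the formulas in B(c). Its proof refines the spanning-tree bound on cumulants of Féray, Méliot and Nikeghbali [FMN16]. A computer calculation then shows that one such limit is not Gaussian.
- **Theorem 4.4** is the generic central limit theorem with cumulant estimates. It is deduced from the same spanning-tree bound.

I know of no later simplification of these proofs. This paper contributes the following.

1. **A one-page proof of Theorem A.** Its only tools beyond basic integration and compactness are the Arzelà–Ascoli theorem and the existence of Haar measure.
2. **The implication (0)⇒(1).** This is conjectured in [CM, Section 5], and I know of no earlier proof. With B(a), it shows that every space that is not compact homogeneous has an observable with a nondegenerate Gaussian limit at scale $n^{-1/2}$.
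3. **A proof of Theorem 5.7 without any bound on cumulants.** The method is the classical one for V-statistics [vM, H, S], and we give it in full. It shows that a nondegenerate limit at scale $n^{-1}$ is never Gaussian. It also shows that the limit has a density, a question left open in [CM, Remark 5.9].

The appendix proves the cumulant estimates of Theorem 4.4 by a short induction. It is not used for Theorems A and B.

## 2. Proof of Theorem A

Each $h_i$ is continuous by dominated convergence, and $\mu$ has full support. So (0) says that $I_h$ is constant for every kernel, and (1) says that $h_1$ is constant for every kernel.

**(4)⇒(3)⇒(2)⇒(0).** The translations of $G/K$ are measure-preserving isometries and act transitively. If such an isometry $g$ sends $x$ to $y$, then $(y,gX_1,gX_2,\dots)$ has the same distances as $(x,X_1,X_2,\dots)$, so $\nu^y=\nu^x$. Finally, each $h_i(x)$ is the integral of a fixed function against $\nu^x$.

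**The averaging kernel.** Assume (0) or (1), and apply it to the symmetric kernel $(\varepsilon-d(x,y))_+$. We find that
$$c_\varepsilon=\int(\varepsilon-d(x,y))_+\,\mu(dy)$$
does not depend on $x$. It is positive because $\mu$ has full support. Put
$$k_\varepsilon(x,y)=\frac{(\varepsilon-d(x,y))_+}{c_\varepsilon},\qquad T_\varepsilon f(x)=\int k_\varepsilon(x,y)f(y)\,\mu(dy).$$
Then $k_\varepsilon$ is a kernel with integral 1 in each variable, and $T_\varepsilon f(x)$ is an average of $f$ over the open ball $B(x,\varepsilon)$. Hence, for bounded continuous $f$,
$$T_\varepsilon f\to f\quad\text{pointwise and boundedly as }\varepsilon\to0.\tag{2.1}$$

**(0)⇒(1).** Given a kernel $h$, attach one more point to its first variable:
$$\tilde h(x_0,x_1,\dots,x_p)=k_\varepsilon(x_0,x_1)\,h(x_1,\dots,x_p).$$
The marginal of $\tilde h$ in $x_0$ is $T_\varepsilon h_1$. For $i\geq1$, its marginal in $x_i$ is $h_i$, as we see by integrating $x_0$ first. Therefore
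$$T_\varepsilon h_1=I_{\tilde h}-I_h,$$
which is constant by (0). By (2.1), $h_1$ is constant.

**(1)⇒(4).** There are three steps.

*The space is compact.* Every open ball of radius $\varepsilon$ has mass at least $c_\varepsilon/\varepsilon$. A $2\varepsilon$-separated set therefore has at most $\varepsilon/c_\varepsilon$ points. So $M$ is totally bounded and, being complete, compact.

*The isometries act transitively.* Fix $x,y\in M$ and a dense sequence $x_1=x,x_2,x_3,\dots$, with repetitions allowed. For $p\ge2$ consider the kernel
$$h(z_1,\dots,z_p)=\Big(\frac1p-\max_{i<j}\big|d(z_i,z_j)-d(x_i,x_j)\big|\Big)_+ .$$
It is positive near $(x_1,\dots,x_p)$, so $h_1(x)>0$. By (1), $h_1(y)>0$. Hence there are points $y_1^p=y,y_2^p,\dots,y_p^p$ whose mutual distances are within $1/p$ of those of $x_1,\dots,x_p$.

Along a diagonal subsequence, $y_i^p\to y_i$ for every $i$, and $d(y_i,y_j)=d(x_i,x_j)$. So $x_i\mapsto y_i$ extends to a distance-preserving map $g:M\to M$ with $gx=y$.

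The map $g$ is onto. Indeed, for any $z$, the points $z,gz,g^2z,\dots$ are at mutual distance at least $d(z,gM)$. Compactness forces $d(z,gM)=0$, and $gM$ is closed.

*The measure is the image of Haar measure.* By Arzelà–Ascoli, the group $G$ of all isometries is compact in the uniform topology. Let $K$ be the stabiliser of a point $o$. The map $gK\mapsto go$ is a continuous bijection from the compact space $G/K$ to $M$, so it is a homeomorphism. Let $m$ be the image in $M$ of the Haar probability measure of $G$.

The function $y\mapsto\int k_\varepsilon(x,y)\,m(dx)$ is $G$-invariant, hence constant. Its $\mu$-integral is 1, so it equals 1. By Fubini's theorem,
$$\int T_\varepsilon f\,dm=\int f\,d\mu$$
for every continuous $f$. Letting $\varepsilon\to0$ gives $m=\mu$. ∎

**Sources of the ideas.** The last step is a version of Christensen's argument for the uniqueness of uniformly distributed measures [C]. The diagonal and surjectivity arguments are standard in metric geometry [BBI]. Attaching a pendant edge is a familiar operation on regular graphons (see [CKP, Lemma 11]), and Méliot [M] studies such joins for singular graphons. The new point is that in a metric space the pendant edge can be an approximate identity, so that it recovers $h_1$ from the sums $I_h$.

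## 3. Proof of Theorem B

Let $\xi_n=\sqrt n\,(\mu_n-\mu)$. For a function $f$ on $M^k$, write $\xi_n^kf=\int f\,d\xi_n^{\otimes k}$.

**Lemma 1.** *If $f$ is bounded and measurable, then the sequence $(\xi_n^kf)_{n\ge1}$ is bounded in $L^q$ for every $q<\infty$.*

*Proof.* We may take $q$ to be an even integer. With $m=kq$,
$$(\xi_n^kf)^q=n^{-m/2}\sum_{i_1,\dots,i_m\le n}\ \int f^{\otimes q}\,d\bigotimes_{a=1}^m(\delta_{X_{i_a}}-\mu).$$
Each integral is bounded by $2^m\|f\|_\infty^q$. If some index $i$ occurs exactly once, the integral has mean zero, as we see by averaging over $X_i$ first. Every other tuple has at most $m/2$ distinct entries, so there are $O(n^{m/2})$ such tuples. ∎

Put $s^{(k)}(x_1,\dots,x_k)=\mathbb E\,s(x_1,\dots,x_k,X_{k+1},\dots,X_p)$, so that $ps^{(1)}=I_h$. Since $s$ is symmetric, the binomial formula gives
$$V_n=\int s\,d(\mu+n^{-1/2}\xi_n)^{\otimes p}=\theta+\sum_{k=1}^p\binom pk n^{-k/2}\,\xi_n^ks^{(k)}.\tag{3.1}$$
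By Lemma 1, the $k$-th term is $O(n^{-k/2})$ in every $L^q$.

**Proof of (a).** By (3.1), $\sqrt n\,(V_n-\theta)=\xi_n^1I_h+O_{L^q}(n^{-1/2})$. The classical central limit theorem gives convergence in law. Boundedness in every $L^q$ gives convergence of moments.

**Proof of (b).** If $\sigma=0$, then $s^{(1)}\equiv\theta$. So the term $k=1$ in (3.1) vanishes, and $w$ has integral zero in each variable. Hence $n(V_n-\theta)$ is bounded in every $L^q$, and it suffices to prove convergence in law. Moreover,
$$n(V_n-\theta)=\frac1n\sum_{i,j\le n}w(X_i,X_j)+O_{L^q}(n^{-1/2}).$$
The diagonal part of the sum tends to $b$ by the law of large numbers.

For the rest, write $Q_n(u)=\frac1n\sum_{i\ne j}u(X_i,X_j)$. Suppose $u\in L^2(\mu^{\otimes2})$ is symmetric and has integral zero in each variable. Then terms belonging to different pairs $\{i,j\}$ are orthogonal, so
$$\mathbb E\,Q_n(u)^2\le2\|u\|_2^2.\tag{3.2}$$
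The spectral theorem gives $w=\sum_j\lambda_j\,e_j\otimes e_j$ in $L^2$, with orthonormal $e_j$ and $\sum_j\lambda_j^2<\infty$. The $e_j$ have mean zero because the operator annihilates constants. For the partial sum $w_J$, the multivariate central limit theorem and the law of large numbers give
$$Q_n(w_J)=\sum_{j\le J}\lambda_j\Big((\xi_n^1e_j)^2-\int e_j^2\,d\mu_n\Big)\longrightarrow\sum_{j\le J}\lambda_j(Z_j^2-1)$$
in law. On both sides the truncation error has second moment at most $2\sum_{j>J}\lambda_j^2$; on the left this holds uniformly in $n$, by (3.2). Letting $J\to\infty$ proves convergence to $W$.

For small $|t|$, independence gives
$$\log\mathbb Ee^{tW}=bt-\sum_j\Big(t\lambda_j+\tfrac12\log(1-2t\lambda_j)\Big)=bt+\sum_{r\ge2}\frac{(2t)^r}{2r}\sum_j\lambda_j^r .$$
To pass from finite to infinite sums here, use the formula for finite sums at $2t$, which gives uniform integrability. We obtain the stated cumulants. The moment generating function is finite near 0, so the law is determined by its moments.

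If $\tau>0$, then $\kappa_4(W)=48\sum_j\lambda_j^4>0$, so $W$ is not Gaussian. Also, $W$ is the sum of $\lambda_1Z_1^2$ and an independent variable, so it has a density.

**Proof of (c).** Put $S_n=n^pV_n=\sum_{i\in[n]^p}h(X_{i_1},\dots,X_{i_p})$. Expand $\kappa_r(S_n)$ by multilinearity and group the index arrays by their pattern of equal entries. As in [CM], this gives
$$\kappa_r(S_n)=\sum_{\ell=1}^{pr}\gamma_{r,\ell}\;n(n-1)\cdots(n-\ell+1),\qquad \gamma_{r,\ell}=\sum_{\pi\text{ with }\ell\text{ blocks}}\kappa(\pi).\tag{3.3}$$
In particular $\operatorname{Var}V_n$ is a polynomial in $1/n$. Its first terms are given by the convergence of moments in (a) and (b).

Now let $M$ be compact homogeneous and $r\ge2$. By (b),
$$n^{-(p-1)r}\kappa_r(S_n)=\kappa_r\big(n(V_n-\theta)\big)\to\kappa_r(W).$$
The falling factorials in (3.3) are monic of distinct degrees. Hence $\gamma_{r,\ell}=0$ for $\ell>(p-1)r$, and $\gamma_{r,(p-1)r}=\kappa_r(W)$.

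Finally, suppose that a row of $\pi$ contains $p-1$ singletons, and condition on the points of all the other blocks. By A(2), the conditional law of the value of that row does not depend on those points. That value is therefore independent of the other rows, and $\kappa(\pi)=0$. ∎

**Example: the circle.** Section 6 of [CM] treats $M=\mathbb R/\mathbb Z$ and $h(x,y,z)=d(x,y)\,d(y,z)$ by enumerating 6097 graphs. Here
$$w(x,y)=\tfrac12d(x,y)+\int d(x,z)\,d(z,y)\,dz-\tfrac3{16},\qquad d(x,y)=\tfrac14-\sum_{k\text{ odd}}\frac{e^{2\pi ik(x-y)}}{\pi^2k^2}.$$
So $b=\frac1{12}-\frac3{16}=-\frac5{48}$, and the eigenvalues are $\lambda_k=(\pi k)^{-4}-\frac12(\pi k)^{-2}$ for odd $k\in\mathbb Z$. The values of $\zeta(4),\zeta(6),\dots,\zeta(12)$ give
$$\tau^2=2\sum_k\lambda_k^2=\frac{269}{40320},\qquad\kappa_3(W)=8\sum_k\lambda_k^3=-\frac{42209}{39916800}.$$
These are the constants found in [CM].

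## Appendix. The cumulant estimates in the generic case

Put $N=n^p$, $D=p^2n^{p-1}$ and $A=\|\varphi\|_\infty$. Theorem 4.4 of [CM] supplements the central limit theorem with the following estimates.

**Theorem C.** *For every space, every kernel and every $r\ge1$,*
$$|\kappa_r(S_n)|\le N(2D)^{r-1}r^{r-2}A^r.$$
*Moreover, with $L=p^{-4}\gamma_{3,3p-2}$,*
$$\frac{\kappa_2(S_n)}{ND}=\sigma^2+O(1/n),\qquad\frac{\kappa_3(S_n)}{ND^2}=L+O(1/n).$$

Only two kinds of partition contribute to $L$. One kind has a triple meeting all three rows. The other has two pairs joining one row to each of the other two. In all remaining cases some row is independent of the rest. Listing these partitions gives the formula for $L$ in [CM].

The proof in [CM] quotes the spanning-tree bound of [FMN16]. We prove that bound by a recursion of Kirkwood–Salsburg type, as used in cluster expansions. Two-coloured trees also appear in the original proof.

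**Lemma 2** ([FMN16]). *Let $Y_1,\dots,Y_r$ be random variables with $|Y_v|\le1$. Let $\Gamma$ be a graph on $[r]$ such that disjoint vertex sets with no edge between them index independent families. Then $|\kappa(Y_1,\dots,Y_r)|$ is at most $2^{r-1}$ times the number of spanning trees of $\Gamma$.*

*Proof.* Use commuting variables $t_v$ with $t_v^2=0$. For $B\subset[r]$, let $t^B$ and $Y^B$ be the products over $B$, and let $\kappa_B$ be the joint cumulant of $(Y_v)_{v\in B}$. The moment–cumulant formula reads
$$F_U:=\sum_{B\subset U}\mathbb E[Y^B]\,t^B=\exp\sum_{\emptyset\ne B\subset U}\kappa_Bt^B .$$
Take $U=\{2,\dots,r\}$. For a connected set $C\ni1$, let $U_C$ consist of the vertices neither in $C$ nor adjacent to it. Sort the sets $B\ni1$ by the component $C$ of vertex 1 in $\Gamma[B]$. By independence,
$$F_{[r]}=F_U+\sum_C\mathbb E[Y^C]\,t^CF_{U_C}.$$
Divide by $F_U$, using
$$\frac{F_{[r]}}{F_U}=1+\sum_{B\ni1}\kappa_Bt^B,\qquad \frac{F_{U_C}}{F_U}=\exp\Big(-\sum_{B\subset U,\ B\not\subset U_C}\kappa_Bt^B\Big).$$
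The coefficient of $t^{[r]}$ gives
$$\kappa_{[r]}=\sum_C\mathbb E[Y^C]\sum_P\prod_{B\in P}(-\kappa_B),$$
where $P$ runs over the partitions of $[r]\setminus C$ in which every block has a neighbour in $C$.

We show by induction that $|\kappa_{[r]}|$ is at most the number of spanning trees with edges coloured red or blue. By the recursion and the induction hypothesis, it is at most the number of ways to choose $C$, $P$ and a coloured spanning tree of each block.

Given such a choice, add a red spanning tree of $C$ and one blue edge from each block to $C$. The result is a coloured spanning tree of $\Gamma$, and it determines the choice: $C$ is the red component of vertex 1, and deleting $C$ leaves the trees of the blocks. This completes the induction. ∎

*Proof of Theorem C.* Expand $\kappa_r(S_n)$ over lists of $r$ tuples in $[n]^p$. For each list, apply Lemma 2 to the graph joining two tuples when they share an index. A given tuple shares an index with at most $D$ tuples. So each of the $r^{r-2}$ trees on $[r]$ is a subgraph for at most $ND^{r-1}$ lists. This proves the bound. The two expansions follow from the bound, (3.3) and B(c). ∎

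The remaining assertions of [CM, Theorem 4.4] are obtained there by quoting general theorems on sequences that satisfy the estimates of Theorem C with $\sigma>0$. That step is unchanged, and I claim no simplification of those theorems. Put
$$Y_n=\frac{S_n-\mathbb ES_n}{\sqrt{\operatorname{Var}S_n}},\qquad \sigma_n^2=\frac{\kappa_2(S_n)}{ND},\qquad \rho=\frac DN=\frac{p^2}n,$$
and let $Z$ be a standard Gaussian. The theorems give the following.

- $\mathbb P(Y_n\ge y)\sim\mathbb P(Z\ge y)$ for $|y|=o(\rho^{-1/6})$. For $1\ll y\ll\rho^{-1/4}$, the same holds with the extra factor $\exp\big(L\sqrt\rho\,y^3/(6\sigma^3)\big)$ on the right [FMN16, Theorem 9.5.1].
- The Kolmogorov distance from $Y_n$ to $Z$ is at most $76.36\,(A/\sigma_n)^3\sqrt\rho$ [FMN19, Corollary 30].
- $\rho^{-\delta}\,\mathbb P(Y_n-y\in\rho^\delta B)\to(2\pi)^{-1/2}e^{-y^2/2}|B|$ for fixed $y$, $0<\delta<\frac12$ and Jordan measurable $B$ with $|B|>0$ [BMN, Proposition 4.9].
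- Since also $|S_n|\le NA$, we have $\mathbb P(|Y_n|\ge x)\le2\exp\big(-\sigma_n^2x^2/(9A^2)\big)$ for $x\geq0$ [FMN20, Proposition 6].

Finally, $|\mathbb EV_n-\theta|\le p^2A/n$, because only tuples with a repeated index contribute to the difference. Centring at $\theta$ therefore shifts $Y_n$ by $O(n^{-1/2})$, which does not affect the asymptotic statements.
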